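\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{\bar{U}}
\newcommand{\bX}{\bar{X}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\s}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Propagation of chaos for mean reflected SDEs]{A Short Proof of Propagation of Chaos for\\ Mean Reflected Stochastic Differential Equations}
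\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briand, Chaudru de Raynal, Guillin and Labart approximated mean reflected SDEs by systems of $N$ interacting particles. By two separate arguments, they obtained a mean square error of order $N^{-1/2}$ for a bi-Lipschitz constraint and of order $N^{-1}$ for a smooth one. We give a single elementary proof of both estimates, in which random signs remove the constraint function from the problem and Doob's inequality does the rest. It yields the optimal order $N^{-1}$ for every bi-Lipschitz constraint and every square integrable initial condition, and it applies to the associated numerical scheme as well.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the mean reflected stochastic differential equation (MR-SDE)
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
& X_t=X_0+\int_0^t b(X_s)\dd s+\int_0^t\sigma(X_s)\dd B_s+K_t,\\
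& \E[h(X_t)]\geq 0,\qquad \int_0^t\E[h(X_s)]\dd K_s=0,
\end{aligned}\right.
\qquad 0\leq t\leq T.
\end{equation}
Here $B$ is a real Brownian motion, $b$ and $\sigma$ are Lipschitz, and $h$ is increasing and bi-Lipschitz. The deterministic function $K$ pushes $X$ upwards just enough to keep $\E[h(X_t)]$ nonnegative. If $X$ is the value of a portfolio, $K$ is the cash that must be injected for the position to remain acceptable for a given risk measure.

Reflection in mean was introduced for backward equations by Briand, Elie and Hu \cite{BEH}. The forward equation was studied by Briand, Chaudru de Raynal, Guillin and Labart \cite{BCGL}, who replace the expectation in the constraint by an average over $N$ particles. Their main result \cite[Theorem 3.2]{BCGL} bounds the mean square uniform distance between a particle and a copy of $X$. The bound is of order $N^{-1/2}$ if $X_0$ has a moment of order $p>4$, and of order $N^{-1}$ if $h$ is $C^2$ with bounded derivatives.

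The coupling used there is the classical one for McKean--Vlasov equations \cite{Szn}. The difficulty lies in a law of large numbers that has to hold uniformly in time, because $K$ is a running supremum. For nonsmooth $h$, it is obtained in \cite{BCGL} from the Wasserstein estimates of Fournier and Guillin \cite{FG}, higher moment bounds and a time discretization adapted from \cite{RR}. For smooth $h$, it is obtained from It\^o's formula, after showing that the shift which saturates the constraint is Lipschitz in time. The distinction between the two cases persists in the extension to jumps \cite{BGL} and in the work on backward equations \cite{BH,LN,Li}.

\medskip

Our aim is to do without this distinction and without these tools. Let $V^1,\dots,V^N$ be independent copies of an It\^o process and let $\eps_1,\dots,\eps_N$ be random signs. For any Lipschitz $h$, the supremum of $|\sum_i (h(V^i)-\E[h(V^i)])|$ is controlled in $\mathbb L^2$ by that of $|\sum_i\eps_iV^i|$. The last sum no longer contains $h$ and is again an It\^o process, so Doob's inequality shows that it is of size $\sqrt N$. The comparison itself is not new: it combines symmetrization with the contraction principle of Ledoux and Talagrand \cite{LT}, two standard devices of empirical process theory. The case we need has a short proof, which we include. Our contribution is to apply it to \eqref{eq:main}. To our knowledge, the resulting rate $N^{-1}$ for nonsmooth $h$ has not been obtained before.

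\medskip

The plan is the following. Section~\ref{sec:wp} fixes the assumptions and, to keep the paper self-contained, reproves the known facts that we use about \eqref{eq:main}. Section~\ref{sec:particles} contains the main theorem and its proof. In Section~\ref{sec:scheme}, the same argument gives a mean square error of order $n^{-1}+N^{-1}$ for the Euler scheme with $n$ steps. Section~\ref{sec:example} shows on an example that the order $N^{-1}$ cannot be improved.

\section{Well-posedness and first properties of the solution}\label{sec:wp}

The horizon $T>0$ is fixed, and only two assumptions are made.

\begin{hyp}\label{H:eds}
The coefficients $b,\sigma:\R\to\R$ are Lipschitz, and $X_0\in\mathbb L^2$ is independent of $B$.
\end{hyp}

\begin{hyp}\label{H:h}
We have $\E[h(X_0)]\geq0$ and, for some $0<m\leq M$,
\[
m(y-x)\leq h(y)-h(x)\leq M(y-x),\qquad x\leq y.
\]
\end{hyp}

We set $\kappa=M/m$. The letter $C$ stands for constants that depend on $b$ and $\sigma$ only. For a Brownian motion $W$ of any dimension, progressively measurable square integrable processes $\alpha,\beta$ and $t\leq T$, the Cauchy--Schwarz and Doob inequalities give
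\begin{equation}\label{eq:doob}
\E\left[\sup_{s\leq t}\left|\int_0^s\alpha_r\dd r+\int_0^s\beta_r\cdot\mathrm{d} W_r\right|^2\right]\leq 2\int_0^t\E\left[T\alpha_r^2+4|\beta_r|^2\right]\dd r.
\end{equation}

As in \cite{BCGL}, for a probability measure $\nu$ on $\R$ with a finite first moment we write
\[
H(x,\nu)=\int h(x+z)\,\nu(\mathrm{d}z),\qquad G_0(\nu)=\inf\{x\geq0:\ H(x,\nu)\geq0\}.
\]
The function $H(\cdot,\nu)$ has slopes between $m$ and $M$. In particular $H(G_0(\nu),\nu)\geq0$, with equality when $G_0(\nu)>0$. The next lemma is a variant of \cite[Lemma 2.5]{BCGL}.

\begin{lemma}\label{lem:G}
Under Assumption~\ref{H:h}, for any two such measures $\nu$ and $\nu'$,
\begin{equation}\label{eq:G1}
|G_0(\nu)-G_0(\nu')|\leq\frac1m\left|H(G_0(\nu),\nu)-H(G_0(\nu),\nu')\right|.
\end{equation}
Consequently, if $Z$ and $Z'$ are random variables with laws $\nu$ and $\nu'$,
\begin{equation}\label{eq:G2}
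|G_0(\nu)-G_0(\nu')|\leq\kappa\,\E|Z-Z'|.
\end{equation}
For the empirical measures of $u,v\in\R^N$, this gives the bound $\frac{\kappa}{N}\sum_i|u^i-v^i|$.
\end{lemma}

\begin{proof}
Put $g=G_0(\nu)$ and $g'=G_0(\nu')$. If $g<g'$, then $H(g',\nu')=0\leq H(g,\nu)$, so that
\[
m(g'-g)\leq H(g',\nu')-H(g,\nu')\leq H(g,\nu)-H(g,\nu').
\]
If $g>g'$, then $H(g,\nu)=0\leq H(g',\nu')$, so that
\[
m(g-g')\leq H(g,\nu')-H(g',\nu')\leq H(g,\nu')-H(g,\nu).
\]
This proves \eqref{eq:G1}, and \eqref{eq:G2} follows because $h$ is $M$-Lipschitz. For empirical measures, take $(Z,Z')=(u^I,v^I)$ with a uniform index $I$.
\end{proof}

\begin{definition}
By a solution of \eqref{eq:main} we mean a pair $(X,K)$ satisfying it, where $X$ is continuous and adapted, and $K$ is deterministic, continuous and nondecreasing with $K_0=0$. We then write $U=X-K$, and $\mu_t$ is the law of $U_t$.
\end{definition}

\begin{proposition}[\cite{BEH,BCGL}]\label{prop:wp}
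Under Assumptions~\ref{H:eds} and~\ref{H:h}, equation \eqref{eq:main} has exactly one solution. It satisfies $K_t=\sup_{s\leq t}G_0(\mu_s)$ and
\begin{equation}\label{eq:S}
S:=1+\E\Big[\sup_{t\leq T}X_t^2\Big]\leq 2e^{C(1+\kappa^2)(1+T^2)}\left(1+\E[X_0^2]\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal S^2$ be the space of continuous adapted processes whose uniform norm is in $\mathbb L^2$. For any $K$ as in the definition, the first line of \eqref{eq:main} is a Lipschitz SDE for $U$, so $U\in\mathcal S^2$. By \eqref{eq:G2}, $g_t=G_0(\mu_t)$ is then continuous, and $g_0=0$. Since $\E[h(X_t)]=H(K_t,\mu_t)$, the constraint reads $K\geq g$. On the set $\{K>0\}$, which carries $\mathrm{d}K$, the constraint is an equality exactly when $K_t=g_t$. The second line of \eqref{eq:main} thus says that $K\geq g$ and $\int_0^T(K-g)\dd K=0$. By Skorokhod's lemma \cite[Lemma VI.2.1]{RY}, this holds if and only if $K_t=\sup_{s\leq t}g_s$.

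Hence solutions correspond to fixed points in $\mathcal S^2$ of the map
\[
\Phi(Y)_t=U^Y_t+\sup_{s\leq t}G_0(\mathrm{Law}(U^Y_s)),\qquad U^Y_t=X_0+\int_0^tb(Y_s)\dd s+\int_0^t\sigma(Y_s)\dd B_s.
\]
By \eqref{eq:doob} and \eqref{eq:G2},
\[
\E\Big[\sup_{s\leq t}|\Phi(Y)_s-\Phi(Y')_s|^2\Big]\leq C(1+\kappa^2)(1+T)\int_0^t\E|Y_s-Y'_s|^2\dd s,
\]
so some iterate of $\Phi$ is a contraction. Finally, $g_0=0$ and \eqref{eq:G2} give $K_t\leq\kappa\sup_{s\leq t}\E|U_s-X_0|$. Therefore
\[
\E\Big[\sup_{s\leq t}|X_s-X_0|^2\Big]\leq C(1+\kappa^2)(1+T)\int_0^t\left(1+\E[X_s^2]\right)\dd s,
\]
and Gronwall's lemma yields \eqref{eq:S}.
\end{proof}

\section{The MR-SDE as a limit of interacting particles}\label{sec:particles}

Let $(\xi^i,B^i)$, $1\leq i\leq N$, be independent copies of $(X_0,B)$. The particle system of \cite{BCGL} is
\[
X^i_t=U^i_t+\sup_{s\leq t}G_0(\mu^N_s),\qquad U^i_t=\xi^i+\int_0^tb(X^i_s)\dd s+\int_0^t\sigma(X^i_s)\dd B^i_s,
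\]
where $\mu^N_s=\frac1N\sum_i\delta_{U^i_s}$. It has a unique solution in $(\mathcal S^2)^N$, by the fixed point argument above and the last assertion of Lemma~\ref{lem:G}. We compare it with the solutions of \eqref{eq:main} built from the same data,
\[
\bX^i_t=\bU^i_t+\sup_{s\leq t}G_0(\mu_s),\qquad \bU^i_t=\xi^i+\int_0^tb(\bX^i_s)\dd s+\int_0^t\sigma(\bX^i_s)\dd B^i_s.
\]
The pairs $(\bX^i,\bU^i)$ are independent copies of $(X,U)$.

\begin{theorem}\label{th:main}
Under Assumptions~\ref{H:eds} and~\ref{H:h}, there is a constant $C$, depending only on $b$ and $\sigma$, such that for all $N\geq1$ and $1\leq j\leq N$,
\[
\E\Big[\sup_{s\leq T}|X^j_s-\bX^j_s|^2\Big]\leq Ce^{C(1+M^2/m^2)(1+T^2)}\,\frac{M^2}{m^2}\,(1+T^2)\Big(1+\E\Big[\sup_{s\leq T}X_s^2\Big]\Big)\,\frac1N.
\]
\end{theorem}

\begin{remark}
This contains both parts of \cite[Theorem 3.2]{BCGL}. Part (ii) is the same bound for smooth $h$, with $M^2$ included in the constant. Part (i) is the bound $Ce^{C(1+\kappa^2)(1+T^2)}\kappa^2N^{-1/2}$ for $X_0\in\mathbb L^p$, $p>4$. It follows from \eqref{eq:S}, with $1+\E[X_0^2]$ included in the constant. The dependence on $h$ in (ii) and on $X_0$ in (i) is implicit in \cite{BCGL}, and it cannot be avoided. Indeed, multiplying $h$ by a positive number changes $m$ but not the error, and in Section~\ref{sec:example} we meet an error proportional to $\E[X_0^2]$.
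\end{remark}

The proof rests on the following inequality, which we state now and establish at the end of the section. We write $\|f\|=\sup_\Theta|f|$.

\begin{lemma}\label{lem:signs}
Let $V^1,\dots,V^N$ be independent continuous real processes indexed by a compact metric space $\Theta$, with $\E\|V^i\|^2<\infty$. Let $\eps_1,\dots,\eps_N$ be independent, uniform on $\{-1,1\}$, and independent of these processes. If $h$ is $M$-Lipschitz, then
\[
\E\Big\|\sum_{i=1}^N\big(h(V^i)-\E[h(V^i)]\big)\Big\|^2\leq 8M^2\,\E\Big\|\sum_{i=1}^N\eps_iV^i\Big\|^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: the sampling error.} Set
\[
R=\sup_{s\leq T,\ 0\leq x\leq K_T}\Big|\frac1N\sum_{i=1}^Nh(x+\bU^i_s)-\E[h(x+U_s)]\Big|.
\]
We apply Lemma~\ref{lem:signs} to $V^i(s,x)=x+\bU^i_s$ on $\Theta=[0,T]\times[0,K_T]$. The signs are taken independent of all the $(\xi^i,B^i)$ and are added to the initial $\sigma$-field. We have
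\[
\sum_i\eps_iV^i(s,x)=x\sum_i\eps_i+\sum_i\eps_i\xi^i+\int_0^s\sum_i\eps_ib(\bX^i_r)\dd r+\sum_i\int_0^s\eps_i\sigma(\bX^i_r)\dd B^i_r.
\]
Now $\E(\sum_i\eps_iZ_i)^2=\sum_i\E[Z_i^2]$ whenever $(Z_i)$ is independent of the signs. So, by \eqref{eq:doob},
\[
\E\Big\|\sum_i\eps_iV^i\Big\|^2\leq3N\Big(K_T^2+\E[X_0^2]+2\int_0^T\E\left[Tb(X_r)^2+4\sigma(X_r)^2\right]\dd r\Big).
\]
Since $K_T=\E[X_T-X_0-\int_0^Tb(X_r)\dd r]$, the right-hand side is at most $CN(1+T^2)S$. Hence
\begin{equation}\label{eq:R}
\E[R^2]\leq CM^2(1+T^2)\,\frac SN.
\end{equation}

\emph{Step 2: the coupling.} As $G_0(\mu_s)\in[0,K_T]$, inequality \eqref{eq:G1} shows that $G_0(\frac1N\sum_i\delta_{\bU^i_s})$ is within $R/m$ of $G_0(\mu_s)$. By the last assertion of Lemma~\ref{lem:G}, for all $s\leq T$ and $u\in\R^N$,
\begin{equation}\label{eq:key}
\Big|G_0\Big(\frac1N\sum_i\delta_{u^i}\Big)-G_0(\mu_s)\Big|\leq\frac\kappa N\sum_i|u^i-\bU^i_s|+\frac Rm.
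\end{equation}
Put $D^i_t=\sup_{s\leq t}|U^i_s-\bU^i_s|$ and $e(t)=\max_j\E[\sup_{s\leq t}|X^j_s-\bX^j_s|^2]<\infty$. The choice $u^i=U^i_s$ gives
\[
\sup_{s\leq t}|X^j_s-\bX^j_s|\leq D^j_t+\frac\kappa N\sum_iD^i_t+\frac Rm,
\]
while $\E[(D^i_t)^2]\leq C(1+T)\int_0^te(s)\dd s$ by \eqref{eq:doob}. Thus
\[
e(t)\leq C(1+\kappa^2)(1+T)\int_0^te(s)\dd s+\frac3{m^2}\,\E[R^2],
\]
and the theorem follows from Gronwall's lemma and \eqref{eq:R}.
\end{proof}

Lemma~\ref{lem:signs} is, up to the constant, a special case of \cite[Lemma 6.3 and Theorem 4.12]{LT}. In the proof below, the bound on $p+q$ is the usual argument for first moments (see \cite[Lemma 26.9]{SB}), and the passage to squares is the two-term case of the classical weak majorization inequality.

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Replacing $h$ by $(h-h(0))/M$, we may assume that $M=1$ and $h(0)=0$. We also add to $\Theta$ an isolated point at which every $V^i$ vanishes, which changes neither side. All the functions below vanish at this point, so their suprema are nonnegative. Set $F(f)=(\sup_\Theta f)^2$, so that $F(f)\leq\|f\|^2\leq F(f)+F(-f)$.

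Let $(\hat V^i)$ be a copy of $(V^i)$, independent of $(V^i)$ and of the signs. The differences $h(V^i)-h(\hat V^i)$ are independent and symmetric, so multiplying them by the signs preserves their joint law. Using Jensen's inequality first and the symmetry of the signs last, we obtain
\begin{align*}
\E\Big\|\sum_i\big(h(V^i)-\E[h(V^i)]\big)\Big\|^2
&\leq\E\Big\|\sum_i\big(h(V^i)-h(\hat V^i)\big)\Big\|^2=\E\Big\|\sum_i\eps_i\big(h(V^i)-h(\hat V^i)\big)\Big\|^2\\
&\leq4\,\E\Big\|\sum_i\eps_ih(V^i)\Big\|^2\leq8\,\E\Big[F\Big(\sum_i\eps_ih(V^i)\Big)\Big].
\end{align*}

It remains to remove $h$. We claim that, for bounded functions $a,v$ vanishing at the added point,
\begin{equation}\label{eq:two}
F(a+h(v))+F(a-h(v))\leq F(a+v)+F(a-v).
\end{equation}
Let $p\geq q\geq0$ be the two numbers $\sup(a\pm h(v))$, and let $P\geq Q$ be the two numbers $\sup(a\pm v)$. Then $p=\sup(a+|h(v)|)\leq\sup(a+|v|)=P$. Moreover, since the roles of $\theta$ and $\theta'$ can be exchanged,
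\[
p+q=\sup_{\theta,\theta'}\big(a_\theta+a_{\theta'}+|h(v_\theta)-h(v_{\theta'})|\big)\leq\sup_{\theta,\theta'}\big(a_\theta+a_{\theta'}+|v_\theta-v_{\theta'}|\big)=P+Q.
\]
It follows that
\begin{align*}
p^2+q^2=(p-q)p+q(p+q)&\leq(p-q)P+q(P+Q)\\
&=pP+qQ\leq\tfrac12(p^2+q^2)+\tfrac12(P^2+Q^2),
\end{align*}
which gives \eqref{eq:two}.

Apply \eqref{eq:two} with $v=V^k$ and $a=\sum_{i<k}\eps_iV^i+\sum_{i>k}\eps_ih(V^i)$. As $\eps_k$ is independent of $(a,v)$, we get $\E[F(a+\eps_kh(V^k))]\leq\E[F(a+\eps_kV^k)]$. Taking $k=1,\dots,N$ in turn yields
\[
\E\Big[F\Big(\sum_i\eps_ih(V^i)\Big)\Big]\leq\E\Big[F\Big(\sum_i\eps_iV^i\Big)\Big]\leq\E\Big\|\sum_i\eps_iV^i\Big\|^2.\qedhere
\]
\end{proof}

\section{The Euler scheme for the MR-SDE}\label{sec:scheme}

For $n\geq1$, let $\s=(T/n)\lfloor ns/T\rfloor$. The scheme of \cite{BCGL} freezes the coefficients and the reflection between grid points:
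\[
\tX^i_t=\tU^i_t+\sup_{s\leq t}G_0\Big(\frac1N\sum_k\delta_{\tU^k_{\s}}\Big),\qquad
\tU^i_t=\xi^i+\int_0^tb(\tX^i_{\s})\dd s+\int_0^t\sigma(\tX^i_{\s})\dd B^i_s.
\]
For $X_0\in\mathbb L^p$, $p>4$, its mean square error is shown in \cite[Theorem 4.4]{BCGL} to be $O(n^{-1}\log n+N^{-1/2})$, and $O(n^{-1}\log n+N^{-1})$ if $h$ is smooth. Briand, Ghannoum and Labart \cite{BGL} later removed the logarithm. All these bounds follow, for \eqref{eq:main}, from a direct comparison of $\tX^j$ with $\bX^j$.

\begin{theorem}\label{th:scheme}
Under Assumptions~\ref{H:eds} and~\ref{H:h}, there is a constant $C'$, depending only on $T$, $b$, $\sigma$ and $\kappa$, such that for all $n,N\geq1$ and $1\leq j\leq N$,
\[
\E\Big[\sup_{s\leq T}|\tX^j_s-\bX^j_s|^2\Big]\leq C'\left(1+\E[X_0^2]\right)\Big(\frac1n+\frac1N\Big).
\]
\end{theorem}

\begin{proof}
Let $\eta=\sup_{s\leq T}(\E|U_s-U_{\s}|^2)^{1/2}$, so that $\eta^2\leq C'S/n$ by \eqref{eq:doob}. By \eqref{eq:G2},
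\begin{equation}\label{eq:grid}
|G_0(\mu_s)-G_0(\mu_{\s})|\leq\kappa\eta,\qquad s\leq T.
\end{equation}
Hence $0\leq K_s-K_{\s}\leq\kappa\eta$ and $\E|X_s-X_{\s}|^2\leq(1+\kappa)^2\eta^2$.

Define $D^i_t$ and $e(t)$ as in Step 2 above, with $(\tX^i,\tU^i)$ in place of $(X^i,U^i)$. An induction on the time steps shows that $e(T)<\infty$. Inequality \eqref{eq:key} at time $\s$ with $u^i=\tU^i_{\s}$, together with \eqref{eq:grid}, gives
\[
\sup_{s\leq t}|\tX^j_s-\bX^j_s|\leq D^j_t+\frac\kappa N\sum_iD^i_t+\frac Rm+\kappa\eta.
\]
By \eqref{eq:doob},
\[
\E[(D^i_t)^2]\leq C'\int_0^t\E|\tX^i_{\s}-\bX^i_s|^2\dd s\leq C'\int_0^t\left(e(s)+\eta^2\right)\dd s.
\]
Gronwall's lemma then yields $e(T)\leq C'(\eta^2+m^{-2}\E[R^2])$, and we conclude by \eqref{eq:R} and \eqref{eq:S}.
\end{proof}

\section{An explicit illustration}\label{sec:example}

Take $h(x)=x$, $b=0$, a constant $\sigma$, and a centered Gaussian $X_0$ of variance $v\geq0$. Then $K=0$, $U=X_0+\sigma B$ and $U^i=\bU^i$, so that
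\[
X^j_t-\bX^j_t=\sup_{s\leq t}\Big(\frac1N\sum_i\bU^i_s\Big)^-.
\]
The process $\frac1N\sum_i\bU^i$ has the same law as $N^{-1/2}U$. Consequently
\[
\E\Big[\sup_{s\leq T}|X^j_s-\bX^j_s|^2\Big]=\frac1N\,\E\Big[\sup_{s\leq T}(U_s^-)^2\Big].
\]
This equals $v/(2N)$ when $\sigma=0$, and $\sigma^2T/N$ when $v=0$, by the reflection principle. The order $N^{-1}$ in Theorem~\ref{th:main} is therefore optimal, even for a deterministic initial condition.

\end{document}
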